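\documentclass{amsart}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Q{{\mathbb Q}}
\def\map{\mathrm{map}}
\def\Baut{\mathrm{B\,aut}}
\def\pr{\mathrm{pr}}

\begin{document}

\title[Closed Paths and the Gottlieb Sequence]
{Closed Paths and the Gottlieb Sequence of a Fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X \stackrel{j}{\to} E \stackrel{p}{\to} B$ be a fibration of simply
connected CW complexes of finite type, with $X$ finite. Lupton and Smith
proved that the evaluation subgroup $G_*(E,X;j)$ is rationally an extension of
$\pi_*(B)$ by the Gottlieb group $G_*(X)$ exactly when the classifying map
vanishes on rational homotopy groups. We give a short proof that uses no
algebraic models. It rests on one observation: if $G_*(E,X;j)$ maps onto
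$\pi_*(B)$ rationally, then the space of paths in $E$ with both ends in $X$ is
rationally equivalent to a family of closed paths.
\end{abstract}

\maketitle

\section{Introduction.}

For a based map $f \colon X \to Y$, write $\map(X,Y;f)$ for the component of
$f$ in the space of free maps, and $\omega \colon \map(X,Y;f) \to Y$ for
evaluation at the basepoint. The image of $\omega_\sharp$ in $\pi_n(Y)$ is the
\emph{evaluation subgroup} $G_n(Y,X;f)$. The identity map gives the
\emph{Gottlieb group} $G_n(X) = G_n(X,X;1)$ of \cite{Got}.

Suppose that $\xi \colon X \stackrel{j}{\to} E \stackrel{p}{\to} B$ is a
fibration of simply connected CW complexes of finite type, with $X$ finite,
classified by $h \colon B \to \Baut_1(X)$. Restricting $j_\sharp$ and
$p_\sharp$ and tensoring with $\Q$, we obtain for each $n \geq 2$ a chain
complex
\begin{equation}\label{eq:G}
0 \to G_n(X) \otimes \Q \xrightarrow{(j_\sharp)_\Q} G_n(E,X;j) \otimes \Q
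\xrightarrow{(p_\sharp)_\Q} \pi_n(B) \otimes \Q \to 0.
\end{equation}
Lupton and Smith call $\xi$ \emph{rationally Gottlieb trivial} when all of
these complexes are exact. Their main theorem \cite[Th.4.2]{L-S} says that this
is equivalent to $(h_\sharp)_\Q = 0$, and also to surjectivity of
$(p_\sharp)_\Q$ in (\ref{eq:G}) for all $n$.

The proof in \cite{L-S}, which is the only earlier one we know, works with
Sullivan models. It identifies the rational homotopy groups of function spaces
with the homology of complexes of derivations, and computes $(h_\sharp)_\Q$ in
those terms from a model of the holonomy action. The two hard implications are
then obtained by separate corrections of derivations, one of which is an
infinite induction.

We replace all of these steps by a single geometric one. Let $P$ be the space
of paths in $E$ that begin and end in $X$. In Section~\ref{sec:ordinary} we
recall that $P \simeq \Omega B \times X$, and we express the kernel of
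$h_\sharp$ by a lifting condition. In Section~\ref{sec:closed} we note that a
homotopy from $j$ to itself is a family of \emph{closed} paths in $P$, indexed
by $X$. When $(p_\sharp)_\Q$ is onto in (\ref{eq:G}), such families fill out the
whole rational homotopy type of $P$. The two end point maps $P \to X$ are then
rationally homotopic, so that $j$ can be cancelled from homotopies
(Theorem~\ref{thm:closed}). In Section~\ref{sec:main} we read off both hard
implications from exact sequences of function spaces
(Theorem~\ref{thm:main}).

\begin{remark}
Several ingredients are due to others. The two directions of
Lemma~\ref{lem:lift} are essentially the arguments of
\cite[Th.2.3, Ex.2.6]{L-S}, and our proof of the easy implication
$(1) \Rightarrow (3)$ of Theorem~\ref{thm:main} is the one given there.
Lemma~\ref{lem:K} is a classical construction going back to Serre; compare
F\'elix and Lupton \cite[Prop.2.1]{F-L}, who use it to turn an evaluation map
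into a projection by precomposing with a rational equivalence. Cancellable
maps, or homotopy monomorphisms, were studied by Ganea \cite{Gan}. The idea that
such a map has an exact $G$-sequence, in the sense of Lee and Woo \cite{L-W}, is
due to Pan and Woo \cite{P-W}; see also the spherical case in
\cite[Th.2.5]{L-S}. Our contribution is Theorem~\ref{thm:closed} and the
reduction of the Lupton--Smith theorem to it. We prove everything we use apart
from the standard facts stated at the start of Sections~\ref{sec:ordinary}
and~\ref{sec:closed}.
\end{remark}

\section{Two Observations in Ordinary Homotopy Theory}\label{sec:ordinary}

We keep the hypotheses of the introduction throughout. The map $p$ is a
Hurewicz fibration, and $j$ is the inclusion of the fibre $X = p^{-1}(b_0)$,
which we identify with a finite complex based at a vertex $x_0$. Homotopies are
free unless we say otherwise.

We need two facts about fibrations. First, the pullback of $\xi$ along a map
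$\beta \colon S^n \to B$ is fibre-homotopically trivial if and only if
$h\beta$ is null-homotopic \cite{St}. Second, a fibrewise map of fibrations over
a connected CW complex is a fibre-homotopy equivalence as soon as it is a
homotopy equivalence on one fibre \cite[Th.6.3]{Dold}.

Composition with $j$ and $p$ gives a fibration
\begin{equation}\label{eq:maps}
\map(X,X) \xrightarrow{\ j_*\ } \map(X,E) \xrightarrow{\ p_*\ } \map(X,B),
\end{equation}
with basepoints $1$, $j$ and the constant map $0$. We write $j_*$ and $p_*$ also
for the induced homomorphisms of homotopy groups. Let
$c \colon B \to \map(X,B;0)$ be the inclusion of the constant maps, so that
$\omega c = 1$.

\begin{lemma}\label{lem:lift}
Let $\beta \in \pi_n(B)$, $n \geq 2$. Then $h_\sharp(\beta) = 0$ if and only if
$c_\sharp(\beta)$ lies in the image of
$p_* \colon \pi_n(\map(X,E;j)) \to \pi_n(\map(X,B;0))$.
\end{lemma}

\begin{proof}
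By adjunction, a lift of $c\beta$ through $p_*$ is the same thing as a map
$S^n \times X \to \beta^*E$ over $S^n$. If $c_\sharp(\beta)$ is in the image of
$p_*$, there is a based lift. The corresponding map is the identity on the fibre
over the basepoint, so it trivializes $\beta^*E$, and $h_\sharp(\beta) = 0$.

Conversely, suppose that $\beta^*E$ has a trivialization. After precomposing
with a self-equivalence of $X$, we may assume that it is homotopic to the
identity on the fibre over the basepoint. The corresponding lift of $c\beta$
sends the basepoint to a point that is joined to $j$ by a path in the fibre of
$p_*$. Changing basepoint along this path gives a preimage of
$c_\sharp(\beta)$.
\end{proof}

Now set
$$P = \{ \gamma \colon I \to E \mid \gamma(0), \gamma(1) \in X \},$$
based at the constant path at $x_0$. Let $e_0, e_1 \colon P \to X$ be the end
point maps. The following is well known.

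\begin{lemma}\label{lem:P}
The map $q \colon P \to \Omega B \times X$, $q(\gamma) = (p\gamma, \gamma(0))$,
is a homotopy equivalence.
\end{lemma}

\begin{proof}
Choose a lifting function $\Lambda$ for $p$, so that $\Lambda(\sigma,e)$ is a
lift of the path $\sigma$ starting at $e$. It restricts to a map
$\Lambda \colon \Omega B \times X \to P$ with $q\Lambda = 1$. For
$\gamma \in P$ and $t \in I$, follow $\gamma$ up to time $t$, and continue with
the $\Lambda$-lift of the remainder of $p\gamma$ starting at $\gamma(t)$. This
is a homotopy from $\Lambda q$ to $1_P$.
\end{proof}

Since $B$ and $X$ are simply connected, it follows that $P$ is a connected
simple space. It has the homotopy type of a CW complex by \cite{Mil}.

\section{Closed Paths and Rational Monomorphisms}\label{sec:closed}

Fix a rationalization $\ell \colon X \to X_\Q$. A map of connected simple spaces
of CW type is a \emph{rational equivalence} if it induces an isomorphism on
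$\pi_*(-) \otimes \Q$. We write $\map_*$ for spaces of based maps. We use three
classical facts about rationalization.
\begin{itemize}
\item[(a)] For $m$ odd, $\pi_*(S^m) \otimes \Q$ is one-dimensional and lies in
degree $m$ \cite{Ser}.
\item[(b)] A rational equivalence $Y \to Y'$ induces a bijection
$[Y', X_\Q] \to [Y, X_\Q]$ \cite[Ch.II, \S 3]{H-M-R}.
\item[(c)] Because $X$ is finite, the maps
$$\map(X,X;1) \to \map(X,X_\Q;\ell), \qquad
\map_*(X,X;1) \to \map_*(X,X_\Q;\ell)$$
induced by $\ell$ are rationalizations \cite[Th.II.3.11]{H-M-R}. We use only
that their kernels on homotopy groups are torsion.
\end{itemize}

We say that $j$ is \emph{rationally monic} if, for every CW complex $Z$ and all
maps $f, g \colon Z \to X$,
$$jf \simeq jg \quad \Longrightarrow \quad \ell f \simeq \ell g.$$
To establish this property we need a supply of loops.

\begin{lemma}\label{lem:K}
Let $M$ be the identity component of a loop space $\Omega Y$, and let
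$\rho \colon M \to \Omega B$ be a based map that is surjective on
$\pi_*(-) \otimes \Q$. Then there are a connected simple CW complex $K$ and a
based map $k \colon K \to M$ such that $\rho k$ is a rational equivalence.
\end{lemma}

\begin{proof}
Choose classes $a_i \in \pi_{n_i}(M)$, $i = 1, 2, \ldots$, whose images form a
basis of $\pi_*(\Omega B) \otimes \Q$. If $n_i$ is odd, put $K_i = S^{n_i}$ and
let $k_i \colon K_i \to M$ represent $a_i$. If $n_i$ is even, let $K_i$ be a
countable CW model of $\Omega S^{n_i+1}$, and obtain $k_i \colon K_i \to M$ by
looping the adjoint $S^{n_i+1} \to Y$ of $a_i$. In both cases (a) shows that
$\pi_*(K_i) \otimes \Q$ is spanned by a single class, which $k_i$ sends to
$a_i$.

Let $K$ be the union of the finite products $K_1 \times \cdots \times K_r$. It
is simple, and $\pi_*(K) = \bigoplus_i \pi_*(K_i)$. Let $k(z_1, z_2, \ldots)$ be
the concatenation of the loops $k_i(z_i)$, with the $i$th run over the interval
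$[1 - 2^{1-i}, 1 - 2^{-i}]$; all but finitely many of these loops are constant.
The restriction of $k$ to $K_i$ is a reparametrization of $k_i$, so $\rho k$
carries a basis of $\pi_*(K) \otimes \Q$ to the chosen basis.
\end{proof}

We come to the main step.

\begin{theorem}\label{thm:closed}
If $(p_\sharp)_\Q \colon G_n(E,X;j) \otimes \Q \to \pi_n(B) \otimes \Q$ is
surjective for all $n \geq 2$, then $j$ is rationally monic.
\end{theorem}

\begin{proof}
Let $M$ be the identity component of $\Omega\,\map(X,E;j)$. The hypothesis says
that $\rho = \Omega(p\omega) \colon M \to \Omega B$ is surjective on
$\pi_*(-) \otimes \Q$. Take $k \colon K \to M$ from Lemma~\ref{lem:K}. Each
$k(z)$ is a homotopy $I \times X \to E$ from $j$ to $j$, so we may define
$$T \colon K \times X \to P, \qquad T(z,x)(t) = k(z)(t,x).$$
The path $T(z,x)$ begins and ends at $x$. Thus
$$e_0 T = e_1 T.$$
On the two axes of $K \times X$ we have
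$$qT(z,x_0) = (\rho k(z), x_0), \qquad qT(*,x) = (*,x).$$
Hence $qT$ induces $(\rho k)_\sharp \oplus 1$ on homotopy groups, and by
Lemma~\ref{lem:P} the map $T$ is a rational equivalence. By (b) we may cancel
$T$ from the equation $\ell e_0 T = \ell e_1 T$, which leaves
$\ell e_0 \simeq \ell e_1$.

Finally, a homotopy $jf \simeq jg$ is a map $\Gamma \colon Z \to P$ with
$e_0\Gamma = f$ and $e_1\Gamma = g$. Therefore $\ell f \simeq \ell g$.
\end{proof}

\section{Exactness of the Rationalized Gottlieb Sequence}\label{sec:main}

We first transfer the cancellation property to function spaces.

\begin{lemma}\label{lem:torsion}
If $j$ is rationally monic, then for each $r \geq 1$ both homomorphisms
\begin{align*}
j_* &\colon \pi_r(\map(X,X;1)) \to \pi_r(\map(X,E;j)),\\
j_* &\colon \pi_r(\map_*(X,X;1)) \to \pi_r(\map_*(X,E;j))
\end{align*}
have torsion kernel.
\end{lemma}

\begin{proof}
Put $Z = S^r \times X$ in the first case and
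$Z = (S^r \times X)/(S^r \times x_0)$ in the second, and let
$\pr \colon Z \to X$ be the projection. A class $a$ in the kernel has an adjoint
$A \colon Z \to X$ with $jA \simeq j\,\pr$. Hence $\ell A \simeq \ell\,\pr$. In
the second case this homotopy may be taken based, since $X_\Q$ is simply
connected. In either case its adjoint deforms a representative of $\ell_*(a)$ to
a constant map within the relevant function space. So $\ell_*(a) = 0$, and $a$
has finite order by (c).
\end{proof}

The equivalence of the first three conditions below is \cite[Th.4.2]{L-S}.

\begin{theorem}\label{thm:main}
Let $\xi \colon X \stackrel{j}{\to} E \stackrel{p}{\to} B$ be a fibration of
simply connected CW complexes of finite type. Assume that $X$ is finite, and let
$h \colon B \to \Baut_1(X)$ classify $\xi$. Then these conditions are
equivalent:
\begin{itemize}
\item[(1)] $(h_\sharp)_\Q \colon \pi_n(B) \otimes \Q \to
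\pi_n(\Baut_1(X)) \otimes \Q$ vanishes for all $n \geq 2$;
\item[(2)] the sequence {\em (\ref{eq:G})} is exact for all $n \geq 2$;
\item[(3)] $(p_\sharp)_\Q \colon G_n(E,X;j) \otimes \Q \to \pi_n(B) \otimes \Q$
is onto for all $n \geq 2$;
\item[(4)] $j$ is rationally monic.
\end{itemize}
In particular, they imply that $G_n(E,X;j) \otimes \Q \cong
(G_n(X) \otimes \Q) \oplus (\pi_n(B) \otimes \Q)$.
\end{theorem}

\begin{proof}
The implication $(2) \Rightarrow (3)$ is trivial, and $(3) \Rightarrow (4)$ is
Theorem~\ref{thm:closed}.

$(1) \Rightarrow (3)$. Given $\beta \in \pi_n(B)$, choose $m \geq 1$ with
$h_\sharp(m\beta) = 0$. By Lemma~\ref{lem:lift}, $c_\sharp(m\beta) = p_*(F)$ for
some $F \in \pi_n(\map(X,E;j))$. Evaluating at $x_0$ gives
$m\beta = p_\sharp \omega_\sharp(F) \in p_\sharp(G_n(E,X;j))$.

$(4) \Rightarrow (1)$. Let $\delta$ be the connecting homomorphism of
(\ref{eq:maps}), and let $\beta \in \pi_n(B)$. The class
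$\delta c_\sharp(\beta) \in \pi_{n-1}(\map(X,X;1))$ is in the kernel of $j_*$,
so it has finite order $m$ by Lemma~\ref{lem:torsion}. By exactness
$c_\sharp(m\beta)$ is in the image of $p_*$, and Lemma~\ref{lem:lift} gives
$m\,h_\sharp(\beta) = 0$.

$(4) \Rightarrow (2)$. By the last two paragraphs, (3) holds. So (\ref{eq:G}) is
exact on the right in every degree, and the homotopy sequence of $\xi$ then
shows that it is exact on the left. For the middle term, let
$y \in G_n(E,X;j)$ be such that $p_\sharp(y)$ has finite order. We must show
that a nonzero multiple of $y$ lies in $j_\sharp(G_n(X))$. Replacing $y$ by a
multiple, we may write $y = j_\sharp(\alpha)$ with $\alpha \in \pi_n(X)$. The
two evaluation fibrations give a commutative diagram with exact rows
$$\xymatrix{
\pi_n(\map(X,X;1)) \ar[r]^-{\omega_\sharp} \ar[d]_{j_*} &
\pi_n(X) \ar[r]^-{\partial} \ar[d]_{j_\sharp} &
\pi_{n-1}(\map_*(X,X;1)) \ar[d]^{j_*} \\
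\pi_n(\map(X,E;j)) \ar[r]^-{\omega_\sharp} &
\pi_n(E) \ar[r]^-{\partial'} &
\pi_{n-1}(\map_*(X,E;j)),}$$
in which $\ker \partial = G_n(X)$ and $\ker \partial' = G_n(E,X;j)$. Thus
$j_*\partial(\alpha) = \partial'(y) = 0$, and $\partial(\alpha)$ has finite
order $m$ by Lemma~\ref{lem:torsion}. It follows that $m\alpha \in G_n(X)$ and
$my = j_\sharp(m\alpha)$.
\end{proof}

\begin{remark}
The same argument has an integral form. Suppose that the map
$\rho \colon M \to \Omega B$ in the proof of Theorem~\ref{thm:closed} has a
based right homotopy inverse $k$, and take $K = \Omega B$. Then $T$ is a
homotopy equivalence, so $e_0 \simeq e_1$ and $j$ is a homotopy monomorphism.
The kernels in Lemma~\ref{lem:torsion} are then zero, and the proof of
Theorem~\ref{thm:main} runs with every multiple equal to $1$. Hence
$h_\sharp = 0$, and
$$0 \to G_n(X) \to G_n(E,X;j) \to \pi_n(B) \to 0$$
is exact for all $n \geq 2$.
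\end{remark}

\begin{thebibliography}{99}

\bibitem{Dold}
A.~Dold, \emph{Partitions of unity in the theory of fibrations},
Ann. of Math. (2) \textbf{78} (1963), 223--255.

\bibitem{F-L}
Y.~F\'elix and G.~Lupton, \emph{Evaluation maps in rational homotopy},
Topology \textbf{46} (2007), 493--506; arXiv:math/0509632.

\bibitem{Gan}
T.~Ganea, \emph{On monomorphisms in homotopy theory},
Topology \textbf{6} (1967), 149--152.

\bibitem{Got}
D.~H. Gottlieb, \emph{Evaluation subgroups of homotopy groups},
Amer. J. Math. \textbf{91} (1969), 729--756.

\bibitem{H-M-R}
P.~Hilton, G.~Mislin and J.~Roitberg, \emph{Localization of nilpotent groups and
spaces}, North-Holland Math. Studies, vol.~15, North-Holland, 1975.

\bibitem{L-W}
K.~Y. Lee and M.~H. Woo, \emph{The $G$-sequence and the $\omega$-homology of a
CW-pair}, Topology Appl. \textbf{52} (1993), 221--236.

\bibitem{L-S}
G.~Lupton and S.~B. Smith, \emph{The evaluation subgroup of a fibre inclusion},
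Topology Appl. \textbf{154} (2007), 1107--1118; arXiv:math/0608582.

\bibitem{Mil}
J.~Milnor, \emph{On spaces having the homotopy type of a CW-complex},
Trans. Amer. Math. Soc. \textbf{90} (1959), 272--280.

\bibitem{P-W}
J.~Z. Pan and M.~H. Woo, \emph{Exactness of $G$-sequences and monomorphisms},
Topology Appl. \textbf{109} (2001), 315--320.

\bibitem{Ser}
J.-P. Serre, \emph{Homologie singuli\`ere des espaces fibr\'es. Applications},
Ann. of Math. (2) \textbf{54} (1951), 425--505.

\bibitem{St}
J.~Stasheff, \emph{A classification theorem for fibre spaces},
Topology \textbf{2} (1963), 239--246.

\end{thebibliography}

\end{document}
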